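\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{ThmA}{Theorem A}
\newtheorem{Prop}{Proposition}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{A short proof of the Murray--Sambale theorem\\ on Brauer's Problem 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murray and Sambale showed that the degrees and Frobenius--Schur indicators of the $k$ real irreducible characters of a finite group are determined by the numbers of solutions of $g_1^2\cdots g_n^2=1$ for $1\le n\le k+1$. We give a shorter proof. Once the trivial character is set aside, the whole reconstruction is one explicit formula. We also show that either the first or the last of the $k+1$ counts can be omitted.
\end{abstract}

\section{Introduction}

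Let $G$ be a finite group of order $N$. Let $\Irr_\RR(G)$ be the set of its real-valued irreducible characters, and let $k=|\Irr_\RR(G)|$, which is also the number of real conjugacy classes. The Frobenius--Schur indicator
\[
\epsilon(\chi)=\frac1N\sum_{g\in G}\chi(g^2)
\]
of an irreducible character $\chi$ is $\pm1$ if $\chi$ is real-valued and $0$ otherwise \cite[Chapter~4]{Isaacs}. Put
\[
d_\chi=\epsilon(\chi)\chi(1),\qquad
s(n)=|\{(g_1,\dots,g_n)\in G^n:g_1^2\cdots g_n^2=1\}|.
\]
Brauer's Problem~14 \cite{Brauer} asks for a group-theoretical description of the number of irreducible characters with indicator $1$. It was solved by the following theorem.

\begin{ThmA}[Murray--Sambale \cite{MS}]
The sequence $(s(1),\dots,s(k+1))$ determines the multiset $\{d_\chi:\chi\in\Irr_\RR(G)\}$. Moreover $k=s(2)/N$, and the number of irreducible characters with indicator $1$ can be described in purely group-theoretical terms.
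\end{ThmA}

\paragraph{Previous work.}
The formula \eqref{count} below, which expresses $s(n)$ as a power sum, goes back to Frobenius and Schur \cite{FS}. Robinson \cite{Robinson} recovered the character degrees from the analogous counts for products of commutators; see also \cite{MHKR}.

The simplest proof of Theorem~A that I know of is the original one. Rumynin and Taylor \cite{RT} later extended its method to Dyson's tenfold way, again using symmetric functions. After deriving \eqref{count}, the original proof has $k$ unknowns $1/d_\chi$ but only $k-1$ of their positive power sums. It continues in three steps.
\begin{enumerate}
\item A lemma, based on the Girard--Newton identities, gives the elementary symmetric functions $\sigma_1,\dots,\sigma_{k-1}$ of the unknowns.
\item A further identity, $\sigma_k\rho_{-1}=\sigma_{k-1}$, links the missing $\sigma_k$ to the power sum $\rho_{-1}$ of exponent $-1$.
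\item One checks that $\rho_{-1}=s(1)\ne0$ and solves for $\sigma_k$.
\end{enumerate}

\paragraph{What is new.}
No power sum is actually missing. The trivial character has $d_\chi=1$, so there are only $k-1$ unknowns. This observation removes steps 2 and 3, and it shows that $s(1)$ is not needed. In place of step 1 we write down the answer, formula \eqref{main}, using only the series for $\log(1-y)$.

That use of the logarithm is classical: it is the generating-function form of Newton's identities. The counting formula is also the same as in \cite{MS}, and we derive it from the same central element by taking one trace. The simplification lies in the reconstruction, which now needs no auxiliary lemma, no negative exponent and no nonvanishing condition.

Section~2 is the complete proof. Section~3 contains three short complements, none of which is needed for it:
\begin{itemize}
\item the bound $k+1$ in Theorem~A can be lowered to $k$;
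\item Brauer's number is the number of positive eigenvalues of an explicit integer matrix;
\item an alternative ending avoids Newton's identities in any form and also proves a conjecture of Rumynin and Taylor.
\end{itemize}

\section{Proof of Theorem A}

The element $T=\sum_{g\in G}g^2$ is central in $\CC G$. By Schur's lemma it acts as a scalar in the irreducible representation with character $\chi$. Its trace there is $N\epsilon(\chi)$, so the scalar is $N/d_\chi$ if $\chi$ is real-valued and $0$ otherwise.

For $n\ge1$, the coefficient of $1$ in $T^n$ is $s(n)$. The trace of $T^n$ in the regular representation is therefore $Ns(n)=\sum_{\chi\in\Irr_\RR(G)}\chi(1)^2(N/d_\chi)^n$. That is,
\begin{equation}\label{count}
\frac{s(n)}{N^{n-1}}=\sum_{\chi\in\Irr_\RR(G)}d_\chi^{\,2-n}.
\end{equation}
In particular $s(2)=kN$. The given sequence thus determines $k$, by its length, and then $N$.

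The trivial character $1_G$ contributes $1$ to the sum in \eqref{count}. Multiplying the formal identities $1-x/d_\chi=\exp\bigl(-\sum_{j\ge1}d_\chi^{-j}x^j/j\bigr)$ over the other real characters gives
\begin{equation}\label{main}
Q(x):=\prod_{1_G\ne\chi\in\Irr_\RR(G)}\Bigl(1-\frac{x}{d_\chi}\Bigr)
=\exp\Biggl(\sum_{j\ge1}\Bigl(1-\frac{s(j+2)}{N^{j+1}}\Bigr)\frac{x^j}{j}\Biggr).
\end{equation}
Since $Q$ has degree $k-1$, it can be computed modulo $x^k$, where only the terms with $j\le k-1$ matter. Hence $N$ and $s(3),\dots,s(k+1)$ determine $Q$. Its roots, with multiplicity, together with one further $1$, form the required multiset. The number of characters with indicator $1$ is one more than the number of positive roots of $Q$, counted with multiplicity. \qed

\paragraph{Example.}
For $G=\mathrm{SL}_2(3)$ we have $k=3$ and $(s(2),s(3),s(4))=(72,480,18816)$. So $N=24$, and modulo $x^3$,
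\[
Q(x)\equiv\exp\Bigl(\frac x6-\frac{13x^2}{72}\Bigr)\equiv1+\frac x6-\frac{x^2}6
=\Bigl(1-\frac x3\Bigr)\Bigl(1+\frac x2\Bigr).
\]
The multiset is $\{1,3,-2\}$.

\section{Complements}

\subsection{One term fewer}

The proof did not use $s(1)$. Using it in the manner of \cite{MS} now saves the last count.

\begin{Prop}
The sequence $(s(1),\dots,s(k))$ determines the multiset $\{d_\chi:\chi\in\Irr_\RR(G)\}$.
\end{Prop}

\begin{proof}
If $k=1$, the multiset is $\{1\}$. Let $k\ge2$. Then $N$ is even, since otherwise squaring is a bijection of $G$ and $s(2)=N$. So $G$ has an involution and $s(1)>1$.

Write $Q=\sum_{i=0}^{k-1}q_ix^i$. The sequence determines $N=s(2)/k$, and then $q_0,\dots,q_{k-2}$ by \eqref{main}. By \eqref{count} with $n=1$, the roots of $Q$ have sum $s(1)-1$. Hence $q_{k-1}=-q_{k-2}/(s(1)-1)$, and $Q$ is determined.
\end{proof}

\subsection{Brauer's number as an index of inertia}

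If one wants only the number that Brauer asked for, no reconstruction is necessary. For conjugacy classes $C,D$ of $G$, put
\[
M_{CD}=|\{(y,g)\in C\times G:yg^2\in D\}|.
\]
The bijection $(y,g)\mapsto(yg^2,g^{-1})$ shows that the matrix $M$ is symmetric.

\begin{Prop}
The numbers of irreducible characters with indicator $1$, $-1$ and $0$ are the numbers of positive, negative and zero eigenvalues of $M$, counted with multiplicity.
\end{Prop}

\begin{proof}
On class functions consider the Hermitian form
\[
h(\varphi,\psi)=\sum_{y,g\in G}\overline{\varphi(y)}\,\psi(yg^2).
\]
Its matrix in the basis of characteristic functions of classes is $M$. For $\chi\in\Irr(G)$, the scalar action of $T$ gives $\sum_g\chi(yg^2)=N\epsilon(\chi)\chi(y)/\chi(1)$. By orthogonality of characters, the matrix of $h$ in the basis $\Irr(G)$ is diagonal with entries $N^2\epsilon(\chi)/\chi(1)$. Now apply Sylvester's law of inertia.
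\end{proof}

\subsection{An ending without Newton's identities}

Because the $d_\chi$ are real, formula \eqref{main} can be replaced by a count of sign changes. The technique is classical; compare Steinig's work on equal sums of like powers \cite{Steinig}.

\begin{Prop}\label{signs}
Let $e$ be an odd positive integer. If real numbers $a_1,\dots,a_m$ and $b_1,\dots,b_m$ satisfy
\[
\sum_{i=1}^m a_i^{ej+1}=\sum_{i=1}^m b_i^{ej+1}\qquad(0\le j<m),
\]
then they form the same multiset.
\end{Prop}

\begin{proof}
Let $F(t)=|\{i:a_i\le t\}|-|\{i:b_i\le t\}|$. We must show that $F=0$. This integer-valued step function vanishes outside a bounded interval and has total variation at most $2m$. By hypothesis,
\begin{equation}\label{moments}
\int_\RR F(t)\,t^{ej}\,dt=\sum_{i=1}^m\int_{a_i}^{b_i}t^{ej}\,dt=0\qquad(0\le j<m).
\end{equation}
Suppose that $F\ne0$ and that $F$ changes sign exactly $r$ times, ignoring zeros. Then $F$ passes from $0$ through $r+1$ nonzero integers of alternating sign and back to $0$. So $2r+2\le2m$, that is, $r<m$.

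Choose $c_1<\dots<c_r$ separating the successive stretches of opposite sign, and put $p(t)=\prod_{l=1}^r(t^e-c_l^e)$. As $e$ is odd, $p$ vanishes and changes sign exactly at the $c_l$. Thus $pF$ never changes sign and is nonzero on some interval, so $\int_\RR pF\ne0$. But $p$ is a linear combination of the $t^{ej}$ with $j<m$, which contradicts \eqref{moments}.
\end{proof}

By \eqref{count}, the case $e=1$, $m=k-1$, applied to the numbers $1/d_\chi$ for the nontrivial real characters, proves Theorem~A again. The case $e=3$ says that a multiset of $m$ real numbers is determined by its power sums of exponents $1,4,\dots,3m-2$. This is Conjecture~3.2 of \cite{RT}.

\end{document}
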